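\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Isometrically universal spaces]{Isometrically universal reflexive spaces\\ with optimal Szlenk indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given ordinals $1\leq\alpha,\beta<\omega_1$, we construct a reflexive Banach space $W$ with a monotone basis such that every separable, reflexive space $X$ with $Sz(X)\leq\omega^\alpha$ and $Sz(X^*)\leq\omega^\beta$ is isometric to a subspace and to a quotient of $W$. The space satisfies $Sz(W,\ep)\leq\omega^\alpha\lceil 10/\ep\rceil$ and $Sz(W^*,\ep)\leq\omega^\beta\lceil 10/\ep\rceil$. Apart from the constant, neither bound can be improved, even for isomorphic embeddings.
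\end{abstract}

\maketitle

\section{Introduction}

Szlenk \cite{Sz} showed that no separable, reflexive Banach space contains all separable, reflexive spaces. Universal spaces do exist once his index is bounded, and one then wants to know how small they can be. For countable ordinals $\alpha,\beta$, let
$$\cC_{\alpha,\beta}=\{X: X \text{ separable, reflexive},\ Sz(X)\leq\omega^\alpha,\ Sz(X^*)\leq\omega^\beta\}.$$
Odell, Schlumprecht, and Zs\'ak \cite{OSZ} found separable, reflexive universal spaces for these classes. Spaces with separable dual were treated by Dodos and Ferenczi \cite{DF}, by Freeman, Odell, Schlumprecht, and Zs\'ak \cite{FOSZ}, and by Causey \cite{Ca1}. Using generalized Baernstein spaces, Causey \cite{Ca2} proved that $\cC_{\alpha+1,\alpha+1}$ contains a space with a basis which is isomorphically universal for $\cC_{\alpha,\alpha}$. In \cite{Ca3} he recorded that it can also be taken universal for quotients, and proved that the index $\omega^{\alpha+1}$ is optimal. Schlumprecht \cite{Sch} showed that a single space embeds into a space with a basis with no loss in either index.

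These results are isomorphic. On the isometric side, Kurka \cite{K1,K2} proved that every analytic class of separable, reflexive spaces admits an isometrically universal reflexive space with a monotone basis. His theorems give no estimate of the Szlenk index of that space. We show that isometric universality costs nothing in the index, that the indices of the space and of its dual can be prescribed independently, and that the $\ep$-Szlenk indices of both can be given the least possible order of growth at the same time.

Our first result provides coordinates. A basis is \emph{rational} if the unit ball of the span of each initial segment is a polytope whose vertices have rational coordinates.

\begin{theorem}\label{coord}
Let $Z\neq\{0\}$ be a Banach space whose dual is separable and has the approximation property. Then $Z$ is isometric to a $1$-complemented subspace of a space $Y$ with a rational, monotone, shrinking basis. Moreover, $Y$ is isomorphic to a subspace of $Z\oplus H$, where $H$ is an $\ell_2$-sum of finite dimensional spaces.
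\end{theorem}

The main result is the following. The derivations $s_\ep^\xi$ and the indices $Sz(X,\ep)$ are defined in Section 4.

\begin{theorem}\label{main}
Let $1\leq\alpha,\beta<\omega_1$. There is a reflexive space $W$ with a monotone basis which has the following properties.
\begin{enumerate}[(i)]
\item Every $X\in\cC_{\alpha,\beta}$ is isometric to a subspace of $W$ and to a quotient of $W$.
\item Every $X\in\cC_{\alpha,\beta}$ with the approximation property is isometric to a $1$-complemented subspace of $W$.
\item $Sz(W)=\omega^{\alpha+1}$, $Sz(W^*)=\omega^{\beta+1}$, and for all $\ep>0$,
$$Sz(W,\ep)\leq\omega^\alpha\lceil 10/\ep\rceil,\qquad Sz(W^*,\ep)\leq\omega^\beta\lceil 10/\ep\rceil.$$
\end{enumerate}
\end{theorem}

The proof gives a little more than (iii): in the language of \cite{Ca4}, $W$ has $\alpha$-summable and $W^*$ has $\beta$-summable Szlenk index. We know of no earlier universal space for $\cC_{\alpha,\alpha}$ with the growth in (iii), even in the isomorphic sense. The approximation property in (ii) is necessary, since $W$ has a basis. The constant $10$ has not been optimized, but in other respects (iii) is sharp.

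\begin{theorem}\label{optimal}
Let $1\leq\alpha,\beta<\omega_1$, and suppose that every member of $\cC_{\alpha,\beta}$ is isomorphic to a subspace or to a quotient of the Banach space $Y$. Then there is $c>0$ such that for all $\ep>0$,
$$Sz(Y,\ep)>\omega^\alpha\lfloor c/\ep\rfloor,\qquad Sz(Y^*,\ep)>\omega^\beta\lfloor c/\ep\rfloor.$$
\end{theorem}

This is a two-parameter form of the optimality theorem of \cite{Ca3}. Thus $\cC_{\gamma,\delta}$ contains a universal space for $\cC_{\alpha,\beta}$, isometric or isomorphic, exactly when $\gamma>\alpha$ and $\delta>\beta$. If $\alpha=0$ or $\beta=0$, then $\cC_{\alpha,\beta}$ is the class of finite dimensional spaces, and Remark \ref{finite} covers that case. Our construction also sharpens the universality theorem of \cite{Ca1} and \cite[Corollary 2]{K2}.

\begin{theorem}\label{nonrefl}
Let $1\leq\alpha<\omega_1$. There is a space $U$ with a monotone, shrinking basis such that $Sz(U)=\omega^{\alpha+1}$, $Sz(U,\ep)\leq\omega^\alpha\lceil 10/\ep\rceil$ for all $\ep>0$, and every separable $X$ with $Sz(X)\leq\omega^\alpha$ is isometric to a subspace of $U$.
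\end{theorem}

Several ingredients come from earlier work. Placing rational norms on the branches of a tree, and taking the supremum over branches, follows Kurka \cite{K1}, who credits the tree norm to Bossard. Theorem \ref{coord} extends a construction made in \cite{K1} for spaces with a monotone basis, and it uses Pe\l czy\'nski's splitting of finite rank operators \cite{P}. Where Kurka obtains reflexivity by interpolation, we close the dual ball under sums of rapidly growing averages. This is a form of saturation under constraints, due to Odell and Schlumprecht \cite{OS} and developed by Argyros and Motakis \cite{AM}. The point is that such sums leave the norm of each branch unchanged, and have almost no effect on averages of vectors.

Section 2 fixes notation. In Section 3 we define the averages and construct $W$ and $U$. Section 4 relates averages to the Szlenk index, and Section 5 contains the proofs of the theorems above.

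\section{Definitions and Notation}

All spaces are real, and $B_Z$ is the closed unit ball of $Z$. In a finite dimensional decomposition (FDD) $(E_p)_{p\in\N}$ of $Z$ we allow some of the spaces $E_p$ to be $\{0\}$. We write $P_I$ for the coordinate projection associated with an interval $I$, and $\supp z$ for the support of $z$. The FDD is \emph{monotone} if $\|P_{[1,p]}\|\leq1$ for all $p$. Bases are regarded as FDDs.

Let $E_p^*$ be the range of $P_{\{p\}}^*$, and let $Z^{(*)}$ be the closed span of these spaces in $Z^*$. If $(E_p)$ is monotone, then $(E_p^*)$ is a monotone FDD of $Z^{(*)}$. The FDD is \emph{shrinking} if $Z^{(*)}=Z^*$. A functional belongs to $Z^{(*)}$ if and only if its norm on $\spn\bigcup_{p\geq n}E_p$ tends to $0$ as $n\to\infty$. If both $(E_p)$ and $(E_p^*)$ are shrinking, then $Z$ is reflexive.

We use three classical facts.
\begin{enumerate}[(A)]
\item An equivalent norm on a subspace of $Z$ extends to an equivalent norm on $Z$.
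\item If $Z^*$ is separable and has the approximation property, there are finite rank contractions $T_n$ on $Z$ such that $T_n\to I$ and $T_n^*\to I$ pointwise in norm.
\item The dual of a reflexive space with the approximation property has the approximation property.
\end{enumerate}
Facts (B) and (C) come from theorems of Grothendieck and local reflexivity; see \cite[Sections 2 and 3]{Cas}.

\section{Schreier Families, Averages and Tree Spaces}

For $M\subset\N$, let $[M]^{<\omega}$ be the set of finite subsets of $M$. A set $\{n_1<\dots<n_s\}$ is a \emph{spread} of $\{m_1<\dots<m_s\}$ if $m_i\leq n_i$ for all $i$. A nonempty family $\cF\subset[\N]^{<\omega}$ is \emph{regular} if it is hereditary, contains all spreads of its members, and is compact in $\{0,1\}^\N$. Let $\cF'$ be the set of non-maximal members of $\cF$, and define $\cF^{(\xi)}$ by iteration, taking intersections at limits. These families are regular or empty, and $F\in\cF'$ implies that $F\cup\{n\}\in\cF$ for all large $n$. The \emph{index} $\iota(\cF)$ is the ordinal $\xi$ with $\cF^{(\xi)}=\{\varnothing\}$. We let
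$$\cF[\cG]=\Bigl\{\bigcup_{i=1}^sF_i: F_1<\dots<F_s,\ F_i\in\cG,\ \{\min F_i\}_{i=1}^s\in\cF\Bigr\}.$$
This operation is associative.

The following facts about regular families are standard; see \cite[Section 3]{Ca3}. The family $\cF[\cG]$ is regular, with index $\iota(\cG)\iota(\cF)$. The index of a finite union is the largest of the indices. Each $1\leq\xi<\omega_1$ is the index of a regular family containing all singletons. If $\cF\cap[M]^{<\omega}\subset\cG$ for an infinite $M$, then $\iota(\cF)\leq\iota(\cG)$. We also need a dichotomy of Gasparis.

\begin{theorem}[\cite{G}]\label{gasp}
If $\cF,\cG\subset[\N]^{<\omega}$ are hereditary, then every infinite subset of $\N$ has an infinite subset $M$ such that $\cG\cap[M]^{<\omega}\subset\cF$ or $\cF\cap[M]^{<\omega}\subset\cG$.
\end{theorem}

If the families are regular and $\iota(\cG)<\iota(\cF)$, the first alternative must hold, and consequently $\iota(\cF\cap\cG)=\iota(\cG)$.

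We take the Schreier families as in \cite{Ca2}. The family $\cS_0$ consists of the sets with at most one element, and $\cS_{\gamma+1}$ consists of the unions of sets $F_1<\dots<F_s$ in $\cS_\gamma$ with $s\leq\min F_1$. For a limit $\alpha$, one fixes $\alpha_n\uparrow\alpha$ with $\cS_{\alpha_n+1}\subset\cS_{\alpha_{n+1}}$, and $\cS_\alpha$ consists of the sets $F$ which lie in $\cS_{\alpha_n+1}$ for some $n\leq\min F$. The family $\cS_\alpha$ is regular and has index $\omega^\alpha$. For $\alpha=\gamma+1$ we put $\alpha_n=\gamma$ for all $n$. Thus the families $\cS_{\alpha_n}$ increase with $n$ for every $\alpha\geq1$.

Let $\cB_r^\alpha$ be the family of unions of at most $r$ successive members of $\cS_{\alpha_r}$. These families are regular and increase with $r$, and their indices $\omega^{\alpha_r}r$ have supremum $\omega^\alpha$.

\vspace{3mm}

Let $Z$ have an FDD, let $1\leq\alpha<\omega_1$, and let $k\in\N$. An \emph{$(\alpha,k)$-average} in $Z$ is a convex combination $u=\sum_{l=1}^qc_lw_l$ of vectors $w_l\in B_Z$, together with integers $k\leq m_1<\dots<m_{q+1}$, such that $\supp w_l\subset[m_l,m_{l+1})$ and
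\begin{equation}\label{diffuse}
\sum_{l\leq q,\ m_l\in F}c_l\leq4^{-k}\qquad\text{for all }F\in\cS_{\alpha_k}.
\end{equation}
We call the integers $m_l$ the \emph{markers}. The vectors $w_l$ may be zero. Note that $c_l\leq4^{-k}$ for each $l$. Hence, if $k\geq r$ and $l_1<\dots<l_s\leq q$, then
\begin{equation}\label{mass}
\{m_{l_2},\dots,m_{l_s}\}\in\cB_r^\alpha\quad\Longrightarrow\quad\sum_{a=1}^sc_{l_a}\leq(r+1)4^{-k}.
\end{equation}

A sequence $(u_i)_{i=1}^d$ is \emph{$\alpha$-admissible} if there are integers $d\leq k_1<\dots<k_{d+1}$ such that $u_i$ is an $(\alpha,k_i)$-average with markers in $[k_i,k_{i+1}]$. In particular, $\supp u_i\subset[k_i,k_{i+1})$. These definitions apply to functionals as well, through the FDD $(E_p^*)$ of $Z^{(*)}$.

\begin{lemma}\label{weights}
Let $\{m_1<\dots<m_q\}$ be maximal in $\cS_\alpha$, with $m_1\geq2\cdot4^k$ and $m_{l+1}\geq3m_l$ for $l<q$. Then there are $c_1,\dots,c_q\geq0$ with sum $1$ which satisfy \eqref{diffuse}.
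\end{lemma}

\begin{proof}
Extend the set to an infinite set $I=(m_l)$ with $m_{l+1}\geq3m_l$, and consider the repeated averages $x_n^{\gamma,I}$ of \cite{AMT}. By \cite[Lemma 3.1]{Ca2}, the sum of the coordinates of $\sum_nx_n^{\gamma,I}$ over any member of $\cS_\gamma$ is at most $2$. Put $\gamma=\alpha_{m_1}$. By definition,
$$x_1^{\alpha,I}=\frac1{m_1}\sum_{n=1}^{m_1}x_n^{\gamma,I}.$$
This is a probability vector whose support is an initial segment of $I$ belonging to $\cS_\alpha$, so the support lies in $\{m_1,\dots,m_q\}$. Since $\cS_{\alpha_k}\subset\cS_\gamma$, it gives mass at most $2/m_1\leq4^{-k}$ to each member of $\cS_{\alpha_k}$.
\end{proof}

We now define the tree. Its nodes are the sequences
$$((\nu_1,b_1),\dots,(\nu_j,b_j)),\qquad j\geq1,$$
where $b_i\in\N$, each $\nu_i$ is a norm on $\R^{d_i}$ for which the unit vector basis is rational and monotone, $0=d_0<d_1<\dots<d_j$, and $\nu_{i+1}$ extends $\nu_i$. The nodes are ordered by extension. There are countably many, and we identify them with the positive integers in such a way that each node comes after its predecessors. To the node $p$ displayed above we attach the space $E_p$ spanned by the unit vectors with indices in $(d_{j-1},d_j]$, normed by $\nu_j$.

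An infinite branch is now an increasing sequence $\sigma=(p_j)$ of integers. Its norms $\nu_j$ define a norm $\|\cdot\|_\sigma$ on $c_{00}(\oplus_jE_{p_j})$, and we denote the completion by $Y_\sigma$. This space has a monotone basis. We give it the FDD whose $p$-th term is $E_p$ if $p\in\sigma$ and $\{0\}$ otherwise. The labels $b_j$ serve one purpose: when the norms $\nu_j$ are prescribed, we can still choose each $p_j$ as large as we wish.

We call $\sigma$ \emph{$\alpha$-good} if, for every $j\geq1$ and $k>p_j$, every $(\alpha,k)$-average in $Y_\sigma$ has norm at most $2^{-j}$. We call it \emph{$(\alpha,\beta)$-good} if, in addition, the same holds for $(\beta,k)$-averages in $Y_\sigma^{(*)}$.

\begin{lemma}\label{branch}
If $\sigma$ is $\alpha$-good, the sum of any $\alpha$-admissible sequence in $Y_\sigma$ has norm at most $2$. If $\sigma$ is $(\alpha,\beta)$-good, the same holds for $\beta$-admissible sequences in $Y_\sigma^{(*)}$.
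\end{lemma}

\begin{proof}
If the $i$-th term is nonzero, then $\sigma$ meets $[k_i,k_{i+1})$. Hence a term which is preceded by $j\geq1$ nonzero terms has $k_i>p_j$, and its norm is at most $2^{-j}$. The first nonzero term has norm at most $1$.
\end{proof}

Let $\Gamma$ be a nonempty set of infinite branches. Replace $E_p$ by $\{0\}$ whenever $p$ lies on no member of $\Gamma$, and put $V=c_{00}(\oplus_pE_p)$. Order the unit vectors of $V$ first by $p$ and then within $E_p$. Let $R_\sigma x$ be the restriction of $x=(x_p)\in V$ to $\sigma$, and define
$$\|x\|_0=\sup_{\sigma\in\Gamma}\|R_\sigma x\|_\sigma.$$
This is a norm, bounded by $\sum_p\|x_p\|_{E_p}$, for which the unit vectors form a monotone basis. Two branches meet in a common initial segment, on which their norms agree. By monotonicity, therefore,
\begin{equation}\label{ground}
\|x\|_0=\|x\|_\sigma\qquad\text{if }\sigma\in\Gamma\text{ and }\supp x\subset\sigma.
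\end{equation}

We will see in Proposition \ref{coding} that good branches exist. Let $U_\alpha$ be the completion of $(V,\|\cdot\|_0)$ when $\Gamma$ is the set of $\alpha$-good branches. Each $R_\sigma$ is a contraction which does not enlarge supports, so it maps admissible sequences to admissible sequences. Lemma \ref{branch} and \eqref{ground} give the following.

\begin{proposition}\label{U}
The space $U_\alpha$ has a monotone basis and contains $Y_\sigma$ isometrically for each $\alpha$-good $\sigma$. The sum of any $\alpha$-admissible sequence in $U_\alpha$ has norm at most $2$.
\end{proposition}

Next, let $\Gamma$ be the set of $(\alpha,\beta)$-good branches. Given a norm $\|\cdot\|_n$ on $V$, let $\cK_n$ be the set of sums of $\beta$-admissible sequences of functionals, formed with respect to the dual norm of $\|\cdot\|_n$. Put
$$\|x\|_{n+1}=\max\Bigl\{\|x\|_n,\ \frac12\sup_{f\in\cK_n}|f(x)|\Bigr\}.$$
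Since $|f(x)|\leq\sum_p\|x_p\|_n$ for $f\in\cK_n$, induction gives $\|x\|_n\leq\sum_p\|x_p\|_0$ for all $n$. We may therefore define $\|x\|=\lim_n\|x\|_n$. Let $W_{\alpha,\beta}$ be the completion of $V$ under this norm. Averages in $W_{\alpha,\beta}$ always refer to the FDD $(E_p)$.

\begin{proposition}\label{W}
The space $W=W_{\alpha,\beta}$ has the following properties.
\begin{enumerate}[(i)]
\item The unit vectors form a monotone basis.
\item For each $\sigma\in\Gamma$, $Y_\sigma$ is isometric to a $1$-complemented subspace of $W$.
\item The sum of any $\beta$-admissible sequence in $W^{(*)}$ has norm at most $2$.
\item The sum of any $\alpha$-admissible sequence in $W$ has norm at most $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $Q$ be a partial sum projection of the basis. If $Q$ is contractive for $\|\cdot\|_n$, then $Q^*\cK_n\subset\cK_n$, because $Q^*$ increases neither norms nor supports. Thus $Q$ is contractive for $\|\cdot\|_{n+1}$, and (i) follows by induction.

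(ii) We claim that $\|x\|_n=\|x\|_\sigma$ for all $n$ and all $x\in V$ supported in $\sigma$. For $n=0$ this is \eqref{ground}. If it holds for $n$, then the restriction to $Y_\sigma$ of any $f\in\cK_n$ is the sum of a $\beta$-admissible sequence in $Y_\sigma^{(*)}$. By Lemma \ref{branch}, $|f(x)|\leq2\|x\|_\sigma$, which proves the claim for $n+1$. Finally, $\|R_\sigma x\|_\sigma\leq\|x\|_0\leq\|x\|$ for every $x\in V$.

(iii) Let $f$ be such a sum. It is built from finitely many functionals $f_l\in B_{W^*}$, all supported in some interval $[1,p]$. Let $\eta>0$. The range of $P_{[1,p]}$ is finite dimensional, so $\|\cdot\|\leq(1+\eta)\|\cdot\|_n$ on it for some $n$. By monotonicity,
$$|f_l(x)|\leq\|P_{[1,p]}x\|\leq(1+\eta)\|x\|_n\qquad(x\in V).$$
Hence $(1+\eta)^{-1}f\in\cK_n$, and $\|f\|\leq2(1+\eta)$.

(iv) We first observe that if $v$ is an $(\alpha,k)$-average in $W$ and $a$ is a $(\beta,h)$-average in $W^{(*)}$, then
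\begin{equation}\label{cross}
|a(v)|\leq4^{-k}+4^{-h}.
\end{equation}
Write $v=\sum c_lw_l$ and $a=\sum c'_tf_t$, with markers $(m_l)$ and $(m'_t)$. If $f_t(w_l)\neq0$, then $m_l\in[m'_t,m'_{t+1})$ or $m'_t\in[m_l,m_{l+1})$. For each $l$, at most one $t$ satisfies the first condition, so these pairs contribute at most $\sum_lc_l\max_tc'_t\leq4^{-h}$. In the same way, the remaining pairs contribute at most $4^{-k}$.

Now let $u=\sum_{i=1}^du_i$ be the sum of an $\alpha$-admissible sequence in $W$, with parameters $d\leq k_1<\dots<k_{d+1}$. We prove by induction that $\|u\|_n\leq2$. For $n=0$, apply Lemma \ref{branch} to each $R_\sigma u$. Suppose that $\|u\|_n\leq2$, and let $f=\sum_{j=1}^ea_j\in\cK_n$ have parameters $e\leq h_1<\dots<h_{e+1}$. Since $\|\cdot\|_n\leq\|\cdot\|$, \eqref{cross} applies to each $a_j(u_i)$. Thus, summing over the pairs $(i,j)$ with $k_i\geq e$ and $h_j\geq d$,
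\begin{equation}\label{pairs}
\sum|a_j(u_i)|\leq\sum_ik_i4^{-k_i}+\sum_jh_j4^{-h_j}\leq\frac89.
\end{equation}

Suppose that $h_1\leq k_1$. Every pair with $h_j\geq k_1$ occurs in \eqref{pairs}. Of the indices $j$ with $h_j<k_1$, only the largest can have $a_j(u)\neq0$, and for it $|a_j(u)|\leq\|u\|_n\leq2$.

Suppose instead that $k_1<h_1$. Every pair with $k_i\geq h_1$ occurs in \eqref{pairs}. Of the indices $i$ with $k_i<h_1$, only the largest can have $f(u_i)\neq0$, and for it $|f(u_i)|\leq2\|u_i\|_{n+1}\leq2$.

In both cases $|f(u)|\leq3$. Hence $\|u\|_{n+1}\leq2$.
\end{proof}

\section{Ordinal Indices}

For a $w^*$-compact set $K\subset X^*$ and $\ep>0$, let $s_\ep(K)$ be the set of $f\in K$ such that $K\cap O$ has diameter greater than $\ep$ for every $w^*$-neighborhood $O$ of $f$. The sets $s_\ep^\xi(K)$ are defined by iteration, with intersections at limits. Let $Sz(X,\ep)$ be the least $\xi$ with $s_\ep^\xi(B_{X^*})=\varnothing$, or $\infty$ if there is none. The \emph{Szlenk index} is $Sz(X)=\sup_{\ep>0}Sz(X,\ep)$.

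By compactness, $Sz(X,\ep)$ is never a limit ordinal. So if $\alpha\geq1$ and $Sz(X)\leq\omega^\alpha$, then $Sz(X,\ep)<\omega^\alpha$ for each $\ep$. We use the following standard facts; see \cite{L} and \cite[Proposition 14]{OSZ}.
\begin{enumerate}[(S1)]
\item If $X$ is isomorphic to a subspace or a quotient of $Y$, there is $c>0$ such that $Sz(X,\ep)\leq Sz(Y,c\ep)$ for all $\ep>0$.
\item $Sz(X,\ep\ep')\leq Sz(X,\ep)\,Sz(X,\ep')$.
\item For spaces with separable duals, $Sz(X\oplus Y)=\max\{Sz(X),Sz(Y)\}$.
\item An $\ell_2$-sum of finite dimensional spaces has Szlenk index at most $\omega$.
\item A separable space with countable Szlenk index has separable dual.
\end{enumerate}
We also use Schlumprecht's form of Zippin's theorem.

\begin{theorem}[{\cite[Main Theorem]{Sch}}]\label{schl}
An infinite dimensional space $X$ with separable dual embeds isomorphically into a space $Z$ with a shrinking basis such that $Sz(Z)=Sz(X)$. If $X$ is reflexive, one can have in addition that $Z$ is reflexive and $Sz(Z^*)=Sz(X^*)$.
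\end{theorem}

For the rest of this section, $1\leq\alpha<\omega_1$. The first lemma produces averages of large norm.

\begin{lemma}\label{produce}
Let $Z$ have a monotone FDD.
\begin{enumerate}[(i)]
\item If the FDD is not shrinking, there are $f\in B_{Z^*}$ and $\delta>0$ with the following property. For every $k$ and every infinite $M\subset\N$, some $(\alpha,k)$-average $u$ with markers in $M$ has $f(u)>\delta$.
\item Suppose the FDD is shrinking, $K\subset B_{Z^*}$ is $w^*$-compact, and $O$ is a $w^*$-open set which meets $s_\ep^{\omega^\alpha}(K)$. For every $k$ and every infinite $M\subset\N$, there are $g\in K\cap O$ and an $(\alpha,k)$-average $u$ with markers in $M$ such that $g(u)>\ep/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we choose $m_1,w_1,m_2,w_2,\dots$ in turn, with $m_l\in M$, $w_l\in B_Z$, and
$$m_1\geq2\cdot4^k,\qquad m_{l+1}\geq3m_l,\qquad\supp w_l\subset[m_l,m_{l+1}).$$
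We take each $m_l$ large enough that $F_l=\{m_1,\dots,m_l\}\in\cS_\alpha$. By compactness we reach a maximal set $F_q$ after finitely many steps. We then choose a last marker $m_{q+1}\in M$ beyond the support of $w_q$, and Lemma \ref{weights} supplies coefficients for which $u=\sum c_lw_l$ is an $(\alpha,k)$-average.

(i) There are $f\in B_{Z^*}$ and $\delta>0$ such that $f(w)>\delta$ for finitely supported $w\in B_Z$ with $\min\supp w$ arbitrarily large. Use such vectors as the $w_l$.

(ii) For $F\in\cS_\alpha$, let $o(F)$ be the largest $\xi$ with $F\in\cS_\alpha^{(\xi)}$. Put $F_0=\varnothing$. Then $o(F_0)=\omega^\alpha$ and $o(F_{l+1})<o(F_l)$. We also choose $f_l\in O\cap s_\ep^{o(F_l)}(K)$ so that $f_l(w_i)>\ep/5$ for all $1\leq i\leq l$. The hypothesis provides $f_0$.

Suppose that $f_l$ has been chosen and $F_l$ is not maximal. Take $m_{l+1}$ so large that, in addition, $P=P_{[1,m_{l+1})}$ satisfies $\|(I-P^*)f_l\|<\ep/100$. Since $f_l\in s_\ep^{o(F_{l+1})+1}(K)$, each $w^*$-neighborhood of $f_l$ contains some $f_{l+1}\in s_\ep^{o(F_{l+1})}(K)$ with $\|f_{l+1}-f_l\|>\ep/2$. We may therefore require that $f_{l+1}\in O$, that $f_{l+1}(w_i)>\ep/5$ for $i\leq l$, and that $\|P^*(f_{l+1}-f_l)\|<\ep/100$. Then $\|(I-P^*)f_{l+1}\|>2\ep/5$. For a suitable finitely supported $x\in B_Z$, the vector $w_{l+1}=\frac12(I-P)x\in B_Z$ has $f_{l+1}(w_{l+1})>\ep/5$. At the end, take $g=f_q$.
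\end{proof}

\begin{proposition}\label{summable}
Suppose that $Z$ has a monotone FDD and that the sum of every $\alpha$-admissible sequence in $Z$ has norm at most $2$. Then the FDD is shrinking, and
$$s_{\ep_1}^{\omega^\alpha}\cdots s_{\ep_d}^{\omega^\alpha}(B_{Z^*})\neq\varnothing\quad\Longrightarrow\quad\sum_{i=1}^d\ep_i<10.$$
In particular, $Sz(Z,\ep)\leq\omega^\alpha\lceil10/\ep\rceil$ for all $\ep>0$.
\end{proposition}

\begin{proof}
If the FDD were not shrinking, Lemma \ref{produce}(i) would give admissible sequences of every length $d$ whose sums have norm greater than $d\delta$.

Let $K_d=B_{Z^*}$ and $K_{i-1}=s_{\ep_i}^{\omega^\alpha}(K_i)$, and suppose that $K_0\neq\varnothing$. Put $k_1=d$ and $O_0=Z^*$. If the $w^*$-open set $O_{i-1}$ meets $K_{i-1}$, then Lemma \ref{produce}(ii) gives an $(\alpha,k_i)$-average $u_i$ such that
$$O_i=\{g\in O_{i-1}:g(u_i)>\ep_i/5\}$$
meets $K_i$. Let $k_{i+1}$ be the last marker of $u_i$, and continue. The sequence $(u_i)_{i=1}^d$ is $\alpha$-admissible, and any $g\in O_d\cap B_{Z^*}$ gives $\sum\ep_i/5<g(\sum u_i)\leq2$.
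\end{proof}

In the other direction, a bound on the Szlenk index makes averages small, provided that the basis is blocked and placed far enough out in the tree.

\begin{lemma}\label{gaps}
Let $Y$ have a shrinking basis $(y_t)$, and suppose that $Sz(Y)\leq\omega^\alpha$. For $\ep>0$, let $\cG_\ep$ be the family of sets $F=\{n_1<\dots<n_s\}$ for which some $f\in B_{Y^*}$ has norm at least $\ep$ on each of the spaces $\spn\{y_t:n_a\leq t<n_{a+1}\}$, $a<s$. Then there is $r$ such that every infinite subset of $\N$ has an infinite subset $M$ with $\cG_\ep\cap[M]^{<\omega}\subset\cB_r^\alpha$.
\end{lemma}

\begin{proof}
The family $\cG_\ep$ is hereditary. Let $\zeta=Sz(Y,\ep/2)$. The ordinal product $2\cdot\zeta$ is less than $\omega^\alpha$, so we can choose $r$ for which $\cF=\cB_r^\alpha$ has index greater than $2\cdot\zeta$. By Theorem \ref{gasp}, it suffices to show that $\cF\cap[M]^{<\omega}\subset\cG_\ep$ is impossible for an infinite $M$.

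Suppose that this inclusion holds. Let $K_F$ be the $w^*$-compact set of all $f\in B_{Y^*}$ which witness that $F\in\cG_\ep$. We claim that
$$F\in\cF^{(2\cdot\xi)}\cap[M]^{<\omega}\quad\Longrightarrow\quad K_F\cap s_{\ep/2}^\xi(B_{Y^*})\neq\varnothing.$$
The case $\xi=0$ is the assumption, and the limit case follows from compactness. Let $F\in\cF^{(2\cdot\xi+2)}\cap[M]^{<\omega}$. For each large $n\in M$ there is $n'>n$ in $M$ with $F\cup\{n,n'\}\in\cF^{(2\cdot\xi)}$. By induction, there is $f_n\in K_F\cap s_{\ep/2}^\xi(B_{Y^*})$ whose norm on $\spn\{y_t:t\geq n\}$ is at least $\ep$. Let $f$ be the $w^*$-limit of a subsequence. Since the basis is shrinking, $\liminf\|f_n-f\|\geq\ep$. Hence $f\in K_F\cap s_{\ep/2}^{\xi+1}(B_{Y^*})$, and the claim follows. Taking $F=\varnothing$ and $\xi=\zeta$ gives a contradiction.
\end{proof}

\begin{proposition}\label{coding}
Let $Y$ have a rational, monotone, shrinking basis $(y_t)$. If $Sz(Y)\leq\omega^\alpha$, then $Y$ is isometric to $Y_\sigma$ for an $\alpha$-good branch $\sigma$. If $Y\in\cC_{\alpha,\beta}$ with $\beta\geq1$, then $\sigma$ can be taken $(\alpha,\beta)$-good.
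\end{proposition}

\begin{proof}
Put $\ep_j=2^{-j-1}$. By Lemma \ref{gaps}, there are integers $r_j$ and infinite sets $M_1\supset M_2\supset\cdots$ such that $\cG_{\ep_j}\cap[M_j]^{<\omega}\subset\cB_{r_j}^\alpha$. If $Y\in\cC_{\alpha,\beta}$, we arrange that the same inclusions hold, with $\beta$ in place of $\alpha$, for the families defined by the dual basis of $Y^*$. Choose $1=n_1<n_2<\cdots$ with $n_{j+1}\in M_j$, and let $\nu_j$ be the norm of $\spn\{y_t:t<n_{j+1}\}$. Choose a branch $\sigma=(p_j)$ carrying these norms, with
$$p_j\geq\max\{n_j,r_j\},\qquad(r_j+1)4^{-p_j}\leq\ep_j.$$
Then $Y_\sigma$ is isometric to $Y$, with $E_{p_j}$ corresponding to $\spn\{y_t:n_j\leq t<n_{j+1}\}$.

Let $u=\sum c_lw_l$ be an $(\alpha,k)$-average in $Y_\sigma$ with markers $(m_l)$, where $k>p_j$. Let $f\in B_{Y^*}$, and let $l_1<\dots<l_s$ be the indices $l$ with $|f(w_l)|\geq\ep_j$. Let $i(a)$ be the least $i$ with $p_i\geq m_{l_a}$. Since $w_{l_a}\neq0$, we have $p_{i(a)}<m_{l_a+1}$. It follows that $j<i(1)<\dots<i(s)$, and that for $a<s$,
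$$w_{l_a}\in\spn\{y_t:n_{i(a)}\leq t<n_{i(a+1)}\},\qquad n_{i(a)}\leq p_{i(a)}<m_{l_{a+1}}.$$
The first relation shows that $\{n_{i(1)},\dots,n_{i(s)}\}$ belongs to $\cG_{\ep_j}\cap[M_j]^{<\omega}$, hence to $\cB_{r_j}^\alpha$. The second shows that $\{m_{l_2},\dots,m_{l_s}\}$ is a spread of a subset of this set. By \eqref{mass},
$$|f(u)|\leq\ep_j+(r_j+1)4^{-k}\leq2^{-j}.$$
Thus $\sigma$ is $\alpha$-good. The same argument applies to $(\beta,k)$-averages in $Y^*$.
\end{proof}

We end the section with the examples needed for Theorem \ref{optimal}. The use of regular families to force fast growth of the $\ep$-Szlenk index comes from \cite{Ca3}. Imposing a lower $\ell_2$ estimate to control the dual is done in \cite{CL}.

\begin{proposition}\label{example}
If $Y$ is a Banach space with $Sz(Y)\leq\omega^\alpha$, then some $X\in\cC_{\alpha,1}$ is isomorphic neither to a subspace nor to a quotient of $Y$.
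\end{proposition}

\begin{proof}
Let $\gamma_n=Sz(Y,4^{-n})$ and $\gamma=\max\{\gamma_1,2\}$. These ordinals are less than $\omega^\alpha$, and $\gamma_n\leq\gamma^n$ by (S2). Fix a regular family $\cG$ of index $\gamma$ which contains all singletons. Put $\cG^0=\cS_0$ and $\cG^{n+1}=\cG[\cG^n]$, so that $\iota(\cG^n)=\gamma^n$. Let
$$N=\sup\{n:\gamma^n<\omega^\alpha\}\in\N\cup\{\infty\}.$$
For integers $0\leq n\leq N$, put $\cG_n=\cG^n$. For $n>N$, let $\cG_n$ be the intersection of $\cG^{N+1}$ with a regular family of index $\gamma_n$. By the observation after Theorem \ref{gasp}, this intersection has index $\gamma_n$. In all cases, $\gamma_n\leq\iota(\cG_n)<\omega^\alpha$ for $n\geq1$. These families have the following property.
\begin{itemize}
\item[$(*)$] For every $b\in\N$ there is a regular $\cH$ with $\iota(\cH)<\omega^\alpha$ such that, for each $n$, either $\cG_n\subset\cH$ or $\cG_n\subset\cH[\cG_{n'}]$ for some $0\leq n'\leq n-b$.
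\end{itemize}
Indeed, if $N=\infty$, take $\cH=\cG^b$ and $n'=n-b$. Otherwise take $\cH=\cG_0\cup\dots\cup\cG_{N+b}$ and $n'=N$.

For $x\in c_{00}$, let $Fx$ denote the restriction of $x$ to $F$, and put
$$|x|=\sup_{n\geq0}\ \sup_{F\in\cG_n}2^{-n}\|Fx\|_{\ell_1},\qquad\|x\|=\sup\Bigl(\sum_j|I_jx|^2\Bigr)^{1/2},$$
the last supremum being over intervals $I_1<I_2<\cdots$. Let $X$ be the completion under $\|\cdot\|$. The unit vectors form a normalized, $1$-unconditional basis, and block sequences satisfy a lower $\ell_2$ estimate with constant $1$. In particular, the basis is boundedly complete.

Given $b$, take $\cH$ as in $(*)$. By Theorem \ref{gasp}, there are $r$ and an infinite $M$ with $\cH\cap[M]^{<\omega}\subset\cB_r^\alpha$. Let $u=\sum c_lw_l$ be an $(\alpha,k)$-average in $X$ with markers $m_l\in M$, where $k\geq r$. We claim that any sum $v$ of some of the terms $c_lw_l$ satisfies
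$$|v|\leq\delta:=2^{-b}+(r+1)4^{-k}.$$
Let $F\in\cG_n$. In the first alternative of $(*)$, put $G=F$. In the second, let $G\in\cH$ be the set of minima of the members of $\cG_{n'}$ which make up $F$. If $[m_l,m_{l+1})$ misses $G$, then it misses $F$ in the first case and meets at most one of these members in the second. Either way, $2^{-n}\|Fw_l\|_{\ell_1}\leq2^{-b}$. If $l_1<\dots<l_s$ are the other indices, then $\{m_{l_2},\dots,m_{l_s}\}$ is a spread of a subset of $G$, so it lies in $\cH\cap[M]^{<\omega}$. The claim now follows from \eqref{mass}.

Given intervals $I_1<I_2<\cdots$, let $v_j$ be the sum of those $c_lw_l$ with $[m_l,m_{l+1})\subset I_j$. Then $\sum_j|v_j|^2\leq\delta\sum_j|v_j|\leq\delta$. The vector $I_ju-v_j$ consists of at most two terms $c_lI_jw_l$, one at each end of $I_j$, and
$$\sum_j\sum_lc_l^2|I_jw_l|^2\leq\sum_lc_l^2\leq4^{-k}.$$
Therefore $\|u\|\leq\delta^{1/2}+2^{1-k}$, which is as small as we wish if $b$, and then $k$, is large. By Lemma \ref{produce}, the basis is shrinking and $Sz(X)\leq\omega^\alpha$. Thus $X$ is reflexive. Block sequences in $X^*$ satisfy an upper $\ell_2$ estimate, so $(1,k)$-averages in $X^*$ have norm at most $2^{-k}$. By Lemma \ref{produce} again, $Sz(X^*)\leq\omega$. Hence $X\in\cC_{\alpha,1}$.

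For $F\in\cG_n$, the functional $f_F=2^{-n}\sum_{i\in F}e_i^*$ belongs to $B_{X^*}$. As $i\to\infty$, $f_{F\cup\{i\}}$ tends $w^*$ to $f_F$ while remaining at distance $2^{-n}$. By induction on $\xi$, $F\in\cG_n^{(\xi)}$ implies that $f_F\in s^\xi_{2^{-n-1}}(B_{X^*})$. Consequently,
$$Sz(X,2^{-n-1})>\iota(\cG_n)\geq Sz(Y,4^{-n})\qquad(n\geq1).$$
For any $c>0$ we have $4^{-n}\leq c2^{-n-1}$ when $n$ is large, so (S1) completes the proof.
\end{proof}

\section{Main Theorems}

\begin{proof}[Proof of Theorem \ref{coord}]
The letter $C$ denotes absolute constants. We construct a basis of a subspace of $Z\oplus H$ whose partial sum projections are strict contractions on $Z$. This leaves room to make the basis monotone and rational without changing the norm of $Z$.

\emph{Step 1: an approximating sequence.} Take $(T_n)$ from (B), and put $T_0=0$. After multiplying by scalars which tend to $1$ and passing to a subsequence, we may assume that $\|T_n\|<1$, that $D_n:=T_n-T_{n-1}\neq0$, and that
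\begin{equation}\label{comm}
\|T_mT_n-T_n\|\leq4^{-m},\qquad\|T_nT_m-T_n\|\leq4^{-m}\qquad(n<m).
\end{equation}
On $Z_n=D_n(Z)$ define
$$\tau_n(x)=\max\Bigl\{\|x\|,\ \max_{r\leq n-2}2^n\|T_rx\|,\ \sup_{r>n}2^r\|x-T_rx\|\Bigr\}.$$
By \eqref{comm}, $\|T_rD_n\|\leq5\cdot4^{-n}$ for $r\leq n-2$, and $\|(I-T_r)D_n\|\leq2\cdot4^{-r}$ for $r>n$. Thus $\tau_n$ is a norm, and
\begin{equation}\label{tau}
\tau_n(D_nz)\leq\|D_nz\|+5\cdot2^{-n}\|z\|\leq5\|z\|.
\end{equation}
The definition also gives
\begin{equation}\label{off}
\|D_rx\|\leq3\cdot2^{-\max\{r,n\}}\tau_n(x)\qquad(x\in Z_n,\ |r-n|\geq2).
\end{equation}

\emph{Step 2: splitting into rank one operators.} Choose $0<\eta_n\leq1$ such that
$$\kappa_n:=\max\{\|T_{n-1}\|,\|T_n\|\}+5\eta_n<1.$$
List the rank one projections associated with a basis of $Z_n$, divide each by a large integer $N$, and repeat the list $N$ times. We obtain rank one operators $x\mapsto\varphi_j(x)v_j$, $j\in J_n$, which sum to the identity of $Z_n$. Each partial sum has the form $tI+B$, where $0\leq t\leq1$ and $B$ has norm at most $\eta_n$ on $(Z_n,\tau_n)$. We take the index sets $J_1<J_2<\cdots$ to be intervals which partition $\N$.

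For $h\in H_n:=\R^{J_n}$ and $j\in J_n$, put
$$S_jh=\sum_{i\in J_n,\,i\leq j}h(i)v_i,\qquad\|h\|=\max_{j\in J_n}\tau_n(S_jh).$$
The unit vectors form a monotone basis of $H_n$. Let $\pi_n=S_{\max J_n}$, and define $L_n:Z\to H_n$ by $L_nz=(\varphi_j(D_nz))_{j\in J_n}$. Then $\pi_nL_n=D_n$, and \eqref{tau} gives
\begin{equation}\label{L}
\|L_nz\|\leq2\|D_nz\|+10\cdot2^{-n}\|z\|\leq10\|z\|.
\end{equation}
Since $T_{n-1}+S_jL_n=(1-t)T_{n-1}+tT_n+BD_n$, we also have
\begin{equation}\label{strict}
\|T_{n-1}z+S_jL_nz\|\leq\kappa_n\|z\|\qquad(j\in J_n).
\end{equation}

\emph{Step 3: the basis.} Let $H=(\oplus H_n)_{\ell_2}$, and give $Z\oplus H$ the maximum norm. For $h=(h_n)\in c_{00}(\oplus H_n)$, put
$$\pi h=\sum_n\pi_nh_n,\qquad\Phi h=\bigl(\pi h,\ (h_n-L_n\pi h)_n\bigr).$$
By \eqref{off} and \eqref{L}, $\Phi h\in Z\oplus H$. If $\Phi h=(z,g)$, then $h_n=g_n+L_nz$, so
\begin{equation}\label{coords}
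\|h_n\|\leq11\|\Phi h\|.
\end{equation}
Let $Y$ be the closure of the range of $\Phi$, and let $y_j$ be the image of the $j$-th unit vector. We show that $(y_j)$ is a basis of $Y$.

Suppose that $\Phi h=(z,g)$ has norm at most $1$. Let $j\in J_m$, let $h'$ be the restriction of $h$ to the first $j$ coordinates, and write $\Phi h'=(z',g')$. The vectors $x_n=\pi_nh_n$ and $x_n'=\pi_nh_n'$ have $\tau_n$-norm at most $11$. We have
$$z'-T_mz=\sum_{n<m}(x_n-T_mx_n)+(x_m'-T_mx_m-T_mx_{m+1})-\sum_{n\geq m+2}T_mx_n.$$
By the definition of $\tau_n$, the norm of this vector is at most $11(m2^{-m}+3+2^{-m-1})$. Thus $\|z'\|\leq C$. We estimate $g'_r$ in three ranges, using \eqref{off} and \eqref{L}.
\begin{itemize}
\item If $r\leq m-2$, then $g_r'-g_r=L_r(z-z')$ and $z-z'=\sum_{n\geq m}(x_n-x_n')$. Hence $\|g_r'-g_r\|\leq C2^{-r}$.
\item If $r\geq m+2$, then $g_r'=-L_rz'$ and $z'=\sum_{n\leq m}x_n'$. Hence $\|g_r'\|\leq Cr2^{-r}$.
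\item If $|r-m|\leq1$, then $\|g_r'\|\leq11+10\|z'\|\leq C$.
\end{itemize}
It follows that $(y_j)$ is a basis whose partial sum projections $Q_j$ have norms bounded by an absolute constant $C_0\geq1$. By continuity, the coordinates of $(z,g)\in Y$ on $J_n$ are given by $g_n+L_nz$.

This basis is shrinking. Indeed, let $z^*\in B_{Z^*}$. If $\|\Phi h\|\leq1$ and $h_n=0$ for $n\leq m+1$, then $\|T_m\pi h\|\leq C2^{-m}$ by \eqref{coords}. Therefore
$$|z^*(\pi h)|\leq\|z^*-T_m^*z^*\|+C2^{-m},$$
which tends to $0$. So each functional $(z,g)\mapsto z^*(z)$ belongs to $Y^{(*)}$. For $g^*\in H_n^*$, the functional $(z,g)\mapsto g^*(g_n)=g^*(g_n+L_nz)-(L_n^*g^*)(z)$ then belongs to $Y^{(*)}$ as well. Functionals of these two kinds span a dense subspace of $Y^*$.

\emph{Step 4: $Y$ contains $Z\oplus\{0\}$.} Fix $z\in Z$, and let $h^m=(L_1z,\dots,L_mz,0,\dots)$. Then $\Phi h^m=(T_mz,g^m)$, where $g^m_r=L_r(z-T_mz)$ for $r\leq m$ and $g^m_r=-L_rT_mz$ for $r>m$. By \eqref{comm}, $\|D_r(I-T_m)\|\leq2\cdot4^{-m}$ for $r<m$, and $\|D_rT_m\|\leq5\cdot4^{-r}$ for $r\geq m+2$. Thus \eqref{L} gives
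\begin{align*}
\|g_r^m\|&\leq C4^{-m}\|z\|+C2^{-r}\|z-T_mz\|&&(r<m),\\
\|g_r^m\|&\leq\|L_{m+1}z\|+10\|z-T_mz\|&&(r=m,m+1),\\
\|g_r^m\|&\leq C2^{-r}\|z\|&&(r\geq m+2).
\end{align*}
Since $L_{m+1}z\to0$ by \eqref{L}, we get $g^m\to0$ in $H$. Hence $(z,0)\in Y$.

\emph{Step 5: renorming.} For $j\in J_n$, the first component of $Q_j(z,0)$ is $T_{n-1}z+S_jL_nz$, and the second has norm at most $C_0\|z\|$. From now on, give $Y$ the norm
$$\|(z,g)\|=\max\{\|z\|,\ \|g\|/(2C_0)\}.$$
By \eqref{strict}, the restriction of each $Q_j$ to $Z=Z\oplus\{0\}$ has norm less than $1$. Choose $1\geq\theta_1>\theta_2>\cdots$, tending to $0$, with $(1+\theta_j)\|Q_j|_Z\|\leq1$. On $Y_j=\spn\{y_1,\dots,y_j\}$ choose a norm $\rho_j$, whose ball is a polytope with rational vertices, such that
$$(1+\theta_{j+1})\|y\|\leq\rho_j(y)\leq(1+\theta_j)\|y\|.$$
Define $|y|=\sup_j\rho_j(Q_jy)$. Then $\|y\|\leq|y|\leq C\|y\|$ on $Y$, and $|z|=\|z\|$ on $Z$. If $y\in Y_j$ and $i>j$, then $\rho_i(y)\leq\rho_j(y)$. Hence
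$$|Q_jy|=\max_{i\leq j}\rho_i(Q_iy)\qquad(y\in Y),$$
so the basis is monotone and rational for $|\cdot|$. Finally, $|(z,0)|=\|z\|\leq|(z,g)|$, so $Z$ is $1$-complemented.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Since $\cC_{\alpha,1}\subset\cC_{\alpha,\beta}$, Proposition \ref{example} gives $Sz(Y)>\omega^\alpha$. If $X\in\cC_{\beta,1}$, then $X^*\in\cC_{\alpha,\beta}$, so $X$ is isomorphic to a quotient or a subspace of $Y^*$. Hence $Sz(Y^*)>\omega^\beta$ as well.

The rest is a standard convexity argument. Let $B=B_{Y^*}$, and choose $c>0$ and $f\in s_c^{\omega^\alpha}(B)$. For $n\geq1$, we claim that
$$\tfrac inf+\bigl(1-\tfrac in\bigr)B\subset s_{c/n}^{\omega^\alpha i}(B)\qquad(0\leq i\leq n).$$
This is clear for $i=0$. If it holds for some $i<n$, then for each $g\in B$ the right side contains $\frac inf+(1-\frac{i+1}n)g+\frac1nB$. After $\omega^\alpha$ further derivations, the point $\frac{i+1}nf+(1-\frac{i+1}n)g$ remains. This proves the claim. Thus $Sz(Y,\ep)>\omega^\alpha n$ whenever $\ep\leq c/n$. The same argument applies to $Y^*$, and we take the smaller of the two constants.
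\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W=W_{\alpha,\beta}$, which has a monotone basis by Proposition \ref{W}(i). By Propositions \ref{W}(iv) and \ref{summable}, the FDD $(E_p)$ is shrinking and $Sz(W,\ep)\leq\omega^\alpha\lceil10/\ep\rceil$. Thus $W^*=W^{(*)}$. By Propositions \ref{W}(iii) and \ref{summable}, the FDD $(E_p^*)$ is shrinking and $Sz(W^*,\ep)\leq\omega^\beta\lceil10/\ep\rceil$. In particular, $W$ is reflexive and belongs to $\cC_{\alpha+1,\beta+1}$.

Let $Z\in\cC_{\alpha,\beta}$ be nonzero and have the approximation property. By (C), Theorem \ref{coord} applies to $Z$. The resulting space $Y$ belongs to $\cC_{\alpha,\beta}$, by (S1), (S3), and (S4). By Proposition \ref{coding}, $Y$ is isometric to $Y_\sigma$ for an $(\alpha,\beta)$-good branch $\sigma$. Now Proposition \ref{W}(ii) proves (ii).

Let $X\in\cC_{\alpha,\beta}$. If $X$ is finite dimensional, (i) follows from (ii). Otherwise, Theorem \ref{schl} and (A) show that $X$ is isometric to a subspace of some $Z\in\cC_{\alpha,\beta}$ with a basis. By (ii), $X$ is isometric to a subspace of $W$. Likewise, $X^*$ is isometric to a subspace of some $Z_1\in\cC_{\beta,\alpha}$ with a basis, so $X$ is isometric to a quotient of $Z_1^*$. The space $Z_1^*$ lies in $\cC_{\alpha,\beta}$ and has a basis. By (ii) it is $1$-complemented in $W$, and therefore $X$ is isometric to a quotient of $W$. This proves (i).

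Theorem \ref{optimal} now gives $Sz(W)\geq\omega^{\alpha+1}$ and $Sz(W^*)\geq\omega^{\beta+1}$, which completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonrefl}]
Let $U=U_\alpha$. By Propositions \ref{U} and \ref{summable}, its monotone basis is shrinking and $Sz(U,\ep)\leq\omega^\alpha\lceil10/\ep\rceil$. Let $X$ be separable with $Sz(X)\leq\omega^\alpha$. Replacing $X$ by $X\oplus\ell_2$, we may assume that it is infinite dimensional. By (S5), Theorem \ref{schl}, and (A), $X$ is isometric to a subspace of a space $Z$ with a shrinking basis and $Sz(Z)\leq\omega^\alpha$. Theorem \ref{coord} embeds $Z$ isometrically into a space $Y$ with a rational, monotone, shrinking basis and $Sz(Y)\leq\omega^\alpha$. By Propositions \ref{coding} and \ref{U}, $Y$ embeds isometrically into $U$. Since $U$ is then universal for $\cC_{\alpha,1}$, Theorem \ref{optimal} gives $Sz(U)=\omega^{\alpha+1}$.
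\end{proof}

\begin{remark}\label{finite}
Szankowski \cite{Sza} constructed a separable, reflexive space containing a $1$-complemented isometric copy of every finite dimensional space. Our construction gives such a space in $\cC_{1,1}$, with a monotone basis.

If $Z$ is finite dimensional, take $T_n=(1-8^{-n})I$ in the proof of Theorem \ref{coord}. Then $\|L_n\|\leq C2^{-n}$ by \eqref{L}, and $\|\pi_n\|\leq C2^{-n}$ by the definition of $\tau_n$. Hence $\|\Phi h\|$ is equivalent to $\|h\|_H$ with absolute constants, and Step 5 changes the norm only by an absolute factor. There is therefore an absolute constant $A$ such that every finite dimensional space is $1$-complemented in some $Y_\sigma$ satisfying
$$A^{-1}\Bigl(\sum_p\|x_p\|_{E_p}^2\Bigr)^{1/2}\leq\|x\|_\sigma\leq A\Bigl(\sum_p\|x_p\|_{E_p}^2\Bigr)^{1/2}\qquad(x\in Y_\sigma).$$
Let $\Gamma$ be the set of branches with this property, and complete $V$ under the norm
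$$\max\Bigl\{\|x\|_0,\ A^{-1}\Bigl(\sum_p\|x_p\|_{E_p}^2\Bigr)^{1/2}\Bigr\}.$$
The basis is monotone, and by \eqref{ground} each $Y_\sigma$, $\sigma\in\Gamma$, is a $1$-complemented subspace. The space is isomorphic to $(\oplus E_p)_{\ell_2}$, so it and its dual have Szlenk index $\omega$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMT} S. A. Argyros, S. Mercourakis, A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. 107 (1998), 157--193.

\bibitem{AM} S. A. Argyros, P. Motakis, \emph{A reflexive hereditarily indecomposable space with the hereditary invariant subspace property}, Proc. London Math. Soc. 108 (2014), 1381--1416.

\bibitem{Cas} P. G. Casazza, \emph{Approximation properties}, in: Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001, 271--316.

\bibitem{Ca1} R. Causey, \emph{Estimation of the Szlenk index of Banach spaces via Schreier spaces}, Studia Math. 216 (2013), 149--178.

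\bibitem{Ca2} R. Causey, \emph{Estimation of the Szlenk index of reflexive Banach spaces using generalized Baernstein spaces}, Fund. Math. 228 (2015), 153--171. Numbering follows arXiv:1308.5416.

\bibitem{Ca3} R. M. Causey, \emph{Concerning the Szlenk index}, Studia Math. 236 (2017), 201--244. Numbering follows arXiv:1501.06885.

\bibitem{Ca4} R. M. Causey, \emph{Concerning $q$-summable Szlenk index}, arXiv:1801.00033.

\bibitem{CL} R. M. Causey, G. Lancien, \emph{Prescribed Szlenk index of separable Banach spaces}, arXiv:1710.01638.

\bibitem{DF} P. Dodos, V. Ferenczi, \emph{Some strongly bounded classes of Banach spaces}, Fund. Math. 193 (2007), 171--179.

\bibitem{FOSZ} D. Freeman, E. Odell, Th. Schlumprecht, A. Zs\'ak, \emph{Banach spaces of bounded Szlenk index II}, Fund. Math. 205 (2009), 161--177.

\bibitem{G} I. Gasparis, \emph{A dichotomy theorem for subsets of the power set of the natural numbers}, Proc. Amer. Math. Soc. 129 (2001), 759--764.

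\bibitem{K1} O. Kurka, \emph{Amalgamations of classes of Banach spaces with a monotone basis}, Studia Math. 234 (2016), 121--148; arXiv:1504.06862.

\bibitem{K2} O. Kurka, \emph{Zippin's embedding theorem and amalgamations of classes of Banach spaces}, Proc. Amer. Math. Soc. 144 (2016), 4273--4277; arXiv:1507.03899.

\bibitem{L} G. Lancien, \emph{A survey on the Szlenk index and some of its applications}, RACSAM Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 100 (2006), 209--235.

\bibitem{OS} E. Odell, Th. Schlumprecht, \emph{On the richness of the set of $p$'s in Krivine's theorem}, in: Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 177--198.

\bibitem{OSZ} E. Odell, Th. Schlumprecht, A. Zs\'ak, \emph{Banach spaces of bounded Szlenk index}, Studia Math. 183 (2007), 63--97.

\bibitem{P} A. Pe\l czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. 40 (1971), 239--243.

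\bibitem{Sch} Th. Schlumprecht, \emph{On Zippin's Embedding Theorem of Banach spaces into Banach spaces with bases}, Adv. Math. 274 (2015), 833--880; arXiv:1408.3311.

\bibitem{Sza} A. Szankowski, \emph{An example of a universal Banach space}, Israel J. Math. 11 (1972), 292--296.

\bibitem{Sz} W. Szlenk, \emph{The non-existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces}, Studia Math. 30 (1968), 53--61.

\end{thebibliography}

\end{document}
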